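# A Gauge Invariant Scattering Theory of Cylindrical Gravitational Waves around a Line Mass

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

General relativity has no preferred time, and its gauge invariant quantities are constants of motion that can rarely be written down. Scattering theory offers candidates: the fields that arrive from past null infinity and those that leave at future null infinity. To use them, one must know whether they are complete, what their Poisson algebra is, and how the outgoing fields follow from the incoming ones.

For the waves of Einstein and Rosen [1] these questions are settled. Kuchař [2] gave the canonical theory, and Torre [3] found a complete set of observables. Macrina's thesis [4], our starting point, derives these observables and their algebra $\{A(k),A^*(k')\}=\frac i2\delta(k-k')$. Kouletsis, Hájíček and Bičák [5] obtained the scattering matrix. That model has one polarization, an empty axis and a linear field equation.

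With two polarizations the equations are nonlinear. Korotkin and Samtleben [6] constructed complete observables with a quadratic Poisson algebra, and Fuchs and Reisenberger [7] related them to null data. Woodhouse [8] described the solutions by twistor methods. Global existence and asymptotics follow from the theory of radial wave maps [9, 10, 11]. These results on observables and asymptotics concern a regular axis. If the axis carries mass, the background is the Levi-Civita spacetime, which is singular there and has infinite C-energy. For that case the closest results known to us are the soliton solutions of Igata and Tomizawa [12] and linear perturbation theory [13].

We solve the classical scattering problem for **both polarizations, arbitrary amplitude and every Levi-Civita mass parameter** $0\le\sigma<\frac12$. Put $\nu=4\sigma/(1-2\sigma)$.

- The incoming radiation fields are freely specifiable, complete observables with the canonical algebra of [4]. The same holds for the outgoing fields.
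- The scattering map is
$$S_\nu=\Theta\,\mathcal A^{-1}\,\Theta\,H_\nu\,\mathcal A .$$
Here $\Theta$ reverses time, $\mathcal A$ is a nonlinear Abel transformation independent of the source, and $H_\nu$ is a linear fractional Hilbert transformation.
- Consequently the sources $\sigma=\frac14,\frac13,\frac38,\dots$ scatter every wave exactly as an empty axis does.
- For non-integer $\nu$ the scattering map is discontinuous in the energy norm.

The linear system we use is that of [14]; see [17] for a review of its solution by factorization. Our triangular symbol is of Atiyah–Ward type [15]. Nonlinear Abel transformations go back to Hauser and Ernst [16], and $\mathcal A$ is the null infinity version of the map in [7].

Chapter two sets up the model and chapter three solves the field equations. Chapter four constructs the radiation fields and the scattering map. Chapter five derives the Poisson algebra, and chapter six treats the infrared behaviour. The longer estimates are in the appendices.

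**Conventions and notations.** We set $u=T-R$, $v=T+R$ and $\langle x\rangle=1+|x|$. Factorials of non-integers are Gamma functions. Coordinate subscripts denote derivatives of functions or components of one-forms. The Pauli matrices are $\tau_1,\tau_3$, and
$$E=\begin{pmatrix}0&0\\1&0\end{pmatrix},\qquad N(a,b)=(1+bE)\,e^{-a\tau_3/2}.$$
The class $S^{-m}$ consists of the smooth functions on $\mathbb R$ with $f^{(j)}=O(\langle x\rangle^{-m-j})$ for all $j$. We fix $0<\varepsilon<\frac12$ and put $\eta=\frac12+\varepsilon$. Fourier multipliers act on $e^{ikx}$. Two standard facts are used.

**(F1)** For $0<m<1$, a function lies in $S^{-m}$ exactly when its Fourier transform is an integrable function, smooth off $k=0$, whose $j$-th derivatives are $O(|k|^{m-1-j})$ at zero and rapidly decreasing at infinity. Hence $(ik)^\nu$ maps $S^{-m}$ into $S^{-m-\nu}$. The positive and negative frequency parts $f_\pm$ extend holomorphically, with the $S^{-m}$ bounds, to the upper and lower half-planes respectively.

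**(F2)** Let $M$ be a positive definite matrix function on the unit circle, with $\det M=1$ and entries in the Sobolev space $H^m$, $m\ge1$. Then $M=\Phi\Phi^\dagger$, where $\Phi^{\pm1}\in H^m$ are holomorphic in the disc [18]. Among bounded factors with bounded inverse, $\Phi$ is unique up to a constant unitary matrix. We require $\Phi(0)$ to be lower triangular with positive diagonal and call $\Phi$ *the factor* of $M$. It depends smoothly on $M$ by the implicit function theorem. Indeed, with $Y=\Phi^{-1}\delta M\,\Phi^{\dagger-1}$, the variation $X=\Phi^{-1}\delta\Phi$ is given by
$$X(\zeta)=X(0)+\int\frac{\zeta\,Y(\theta)}{e^{i\theta}-\zeta}\frac{d\theta}{2\pi},\qquad X(0)+X(0)^\dagger=\int Y\frac{d\theta}{2\pi}.\tag{1.1}$$
Existence, uniqueness and smooth dependence also hold on a line, in $\mathbb C\oplus H^m(\mathbb R)$, with the normalization imposed at infinity.

## 2 Structure of the Spacetime

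### 2.1 Line Element and Einstein Equations

In Einstein–Rosen coordinates the line element is
$$ds^2=e^{\Gamma-\psi}(-dT^2+dR^2)+e^{\psi}(dz+\omega\,d\varphi)^2+R^2e^{-\psi}d\varphi^2 .$$
The Levi-Civita solution [19] has $\psi=-\nu\ln R$, $\omega=0$ and $\Gamma=\frac12\nu^2\ln R+\Gamma_0$. We keep the source parameters $\nu\ge0$ and $\Gamma_0$ fixed.

Define the twist potential $\chi$ by $\chi_T=e^{2\psi}\omega_R/R$ and $\chi_R=e^{2\psi}\omega_T/R$, and put
$$h=\psi+\nu\ln R,\qquad \beta=e^{-\psi}d\chi,\qquad p=(dh,\beta).$$
The two components of $p$ describe the $+$ and $\times$ polarizations. The vacuum equations reduce to
$$\begin{aligned}h_{RR}+\frac{h_R}{R}-h_{TT}&=R^{2\nu}e^{-2h}(\chi_T^2-\chi_R^2),\\ \chi_{RR}+\frac{1+2\nu}{R}\chi_R-\chi_{TT}&=2(h_R\chi_R-h_T\chi_T).\end{aligned}\tag{2.1}$$

By a *wave* we mean a solution of (2.1) that is smooth for $R>0$ and $C^1$ up to the axis, with $h_R=\chi_R=0$ there and with smooth axis values $h_0(T),\chi_0(T)$. The remaining metric functions are then
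$$\omega=\int_0^RR'e^{-2\psi}\chi_T\,dR',\qquad \Gamma=\tfrac12\nu^2\ln R+\Gamma_0-\nu h+\int_0^R\big(|p_u|^2+|p_v|^2\big)R'\,dR'.$$
Thus $\omega=O(R^{2+2\nu})$, and the singularity keeps its Levi-Civita form. The last integral, taken to infinity, is the *energy* $\mathcal E$ of the wave.

### 2.2 Linear System

For $V=N(\psi,\chi)$ write $V^{-1}dV=Q+P$, with $Q$ antisymmetric and
$$P=\tfrac12(\beta\,\tau_1-d\psi\,\tau_3).$$
Introduce the spectral variables
$$w=T+\frac R2\Big(\zeta+\frac1\zeta\Big),\qquad \lambda=\frac{1+\zeta}{1-\zeta}=\sqrt{\frac{w-u}{w-v}} .$$
The unit $\zeta$-disc corresponds to the $w$-sphere cut along $[u,v]$. The derivatives at fixed $w$ are
$$D_v=\partial_v+\frac{\lambda}{2R}\,\zeta\partial_\zeta,\qquad D_u=\partial_u-\frac1{2R\lambda}\,\zeta\partial_\zeta .$$
On $|\zeta|=1$ they are real vector fields and $\lambda$ is imaginary. The connection
$$L=Q+\lambda P_v\,dv+\lambda^{-1}P_u\,du\tag{2.2}$$
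has curvature
$$(\lambda-\lambda^{-1})\Big(\partial_uP_v+[Q_u,P_v]-\frac{P_v-P_u}{4R}\Big).$$
The $\tau_3$ and $\tau_1$ components vanish exactly when (2.1) holds.

## 3 Waves around the Line Mass

### 3.1 Solution of the Field Equations

Given a smooth function $\chi_0$, define $r=\sum_{n\ge0}r_n\zeta^{-n}$ on $|\zeta|=1$ by
$$r_n=\frac{\nu!\,R^{n+\nu}}{2^n\sqrt\pi\,(n+\nu-\frac12)!}\int_0^\pi\chi_0^{(n)}(T+R\cos\alpha)\sin^{2n+2\nu}\!\alpha\;d\alpha .$$
For $\chi_0=e^{ikT}$ with $k>0$, Poisson's integral [20] gives
$$r_n=2^\nu\nu!\,k^{-\nu}\,i^nJ_{n+\nu}(kR)\,e^{ikT}.\tag{3.1}$$

**Theorem 1.** For any smooth real $h_0,\chi_0$ there is exactly one wave with these axis values. It is given by
$$\Phi(0)=N(h,R^\nu\chi),\tag{3.2}$$
where $\Phi$ is the factor of $M=NN^\dagger$ with $N=N(h_0(w),r)$.

*Proof.* **Smoothness.** Only the values of $\chi_0$ on $[u,v]$ enter, so we may take $\chi_0$ compactly supported and superpose the modes (3.1). The entire functions $x^{-\nu}J_{n+\nu}(x)$ are $O(|x/2|^ne^{|\mathrm{Im}\,x|}/n!)$. Use this bound and Cauchy's estimate when $n>3\langle x\rangle$ or $|x|\le1$. Otherwise use $|J_{n+\nu}(x)|\le1$ and the Bessel recurrences. It follows that
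$$\sum_nn^j\big|\partial_x^i\big(x^{-\nu}J_{n+\nu}(x)\big)\big|$$
grows at most polynomially for real $x$. Hence $\hat r=R^{-\nu}r$ is smooth in $(T,R,\zeta)$ for all real $R$.

Since $M(\bar\zeta)=\overline{M(\zeta)}$, the factor has the same symmetry. Also $\det\Phi=1$. So (3.2) defines real functions $h,\chi$, smooth for $R>0$, and $V=R^{\nu\tau_3/2}\Phi(0)$.

**Field equations.** By (3.1) and the Bessel recurrences,
$$\begin{aligned}2R\,\partial_v(r_n-r_{n+1})&=(n+\nu)r_n+(n+\nu+1)r_{n+1},\\ 2R\,\partial_u(r_n+r_{n+1})&=-(n+\nu)r_n+(n+\nu+1)r_{n+1}.\end{aligned}$$
Summing over $n$ gives
$$\zeta^\nu D_v(\zeta^{-\nu}r)=\frac{-\zeta}{1-\zeta}\Big(\partial_v+\frac\nu{2R}\Big)r_0,\qquad \zeta^\nu D_u(\zeta^{-\nu}r)=\frac{\zeta}{1+\zeta}\Big(\partial_u-\frac\nu{2R}\Big)r_0.\tag{3.3}$$
On the circle, $U=N^{-1}\Phi$ and $\hat U=\zeta^{\nu\tau_3/2}U$ are unitary. The connection $\tilde L=\hat U^{-1}D\hat U$ is therefore flat and anti-Hermitian. Explicitly,
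$$\tilde L=\Phi^{-1}D\Phi+\Phi^{-1}\Big[\frac\nu2(D\ln\zeta)\,\tau_3-\zeta^\nu D(\zeta^{-\nu}r)\,E\Big]\Phi .$$
By (3.3), it extends holomorphically to the disc and equals $V^{-1}dV$ at $\zeta=0$. Its only boundary singularities are the simple poles $\lambda\tilde P_v$ in $\tilde L_v$ and $\lambda^{-1}\tilde P_u$ in $\tilde L_u$, where
$$\tilde P_v=\frac1{2R}U^{-1}\Big(\zeta\partial_\zeta+\frac\nu2\tau_3\Big)U\Big|_{\zeta=1},\qquad \tilde P_u=-\frac1{2R}U^{-1}\Big(\zeta\partial_\zeta+\frac\nu2\tau_3\Big)U\Big|_{\zeta=-1}.\tag{3.4}$$
These matrices are Hermitian and real. After the poles are subtracted, the remainder is holomorphic in the disc and anti-Hermitian on the circle. It is therefore independent of $\zeta$, real and antisymmetric. Evaluation at $\zeta=0$ gives $\tilde P=P$ and $\tilde L=L$. Thus $L$ is flat and (2.1) holds.

**The axis.** Replace $r$ by $s\hat r$, with $s$ an independent parameter. At $s=0$ the factor is diagonal, so $h$ and $\chi=\Phi_{21}(0)/(s\Phi_{11}(0))$ are smooth in $(T,R,s)$. They are even in $R$ by the symmetry $(R,\zeta)\to(-R,-\zeta)$. At $R=0$ the symbol is constant, and they equal $h_0,\chi_0$. Hence $h-h_0$ and $\chi-\chi_0$ are $R^2$ times smooth functions of $(T,R,R^\nu)$. This gives the axis conditions.

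**Uniqueness.** Let $y$ be the difference of two waves with the same axis values, and set
$$e(R)=\int_{|T-T_0|\le R_0-R}\big(|y|^2+|y_T|^2+|y_R|^2\big)\,dT .$$
The $1/R$ terms of (2.1) and the boundary terms contribute non-positively to $e'$. The right sides of (2.1) are locally Lipschitz in the fields and their first derivatives. Hence $e'\le Ce$, and $e(0)=0$ gives $y=0$. QED

As a check, $h_0=0$ and $\chi_0=cT$ give $\chi=cT$ and $h=\ln\big(1+c^2R^{2+2\nu}/(2+2\nu)^2\big)$, which satisfy (2.1).

We shall use the following **replacement rule**. If $\tilde r-r$ is smooth and contains only positive powers of $\zeta$, the factor belonging to $\tilde r$ is $(1+(\tilde r-r)E)\Phi$. So $\Phi(0)$ and $U$ do not change.

### 3.2 Phase Space and Cauchy Data

The phase space $\mathcal P_\nu$ consists of the waves with
$$h_0\in S^{-\eta},\qquad \chi_0=\frac{(ik)^\nu\rho}{2^\nu\,\nu!},\qquad \rho\in S^{-\eta}\ \text{real}.\tag{3.5}$$
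No smallness is assumed. Variations $\delta$ refer to arbitrary $\delta h_0,\delta\rho\in S^{-\eta}$.

Let $\mathbb D_+$ be the upper half-disc, on which $\mathrm{Im}\,w<0$. Schläfli's integral [20], with its ends turned onto the real axis, reads
$$i^\mu J_\mu(x)=\frac1{2\pi i}\oint_{\partial\mathbb D_+}e^{ix(\zeta+1/\zeta)/2}\,\zeta^{\mu}\,\frac{d\zeta}\zeta\qquad(x,\mu>0).$$
Together with (3.1) it gives
$$r_n=\frac1\pi\,\mathrm{Im}\oint_{\partial\mathbb D_+}\rho_+(w)\,\zeta^{n+\nu}\,\frac{d\zeta}\zeta .\tag{3.6}$$
The case $n=\nu=0$ follows by continuity in $\nu$.

The next theorem shows that $\mathcal P_\nu$ contains all perturbations initially localized away from the source.

**Theorem 2.** Let smooth Cauchy data be given at $T=0$, with $h,h_T,\chi_R,\chi_T$ compactly supported in $R>0$. After a constant is added to $\chi$, they are the data of a unique wave, and this wave lies in $\mathcal P_\nu$.

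*Proof.* Let the support lie in $(R_1,R_2)$, with $\chi=0$ near the axis. The data determine $L_R$ on $T=0$. For $\mathrm{Im}\,w\le0$ solve
$$\partial_R\Psi=\Psi L_R,\qquad \Psi=\zeta^{\nu\tau_3/2}\ \text{ for }R\le R_1 .$$
For real $w$, the singularity at $R=|w|$ is integrable.

Put $\tilde\Phi=\zeta^{-\nu\tau_3/2}\Psi$. For $R\ge R_1$ it equals $(\zeta(R_1,w)/\zeta(R,w))^{\nu\tau_3/2}$ times the transport matrix from $R_1$ to $R$. Both are holomorphic and bounded on the sphere cut along $[-R,R]$, with determinant one. At $w=\infty$ we have $L=V^{-1}dV$, so $\tilde\Phi=N(h,R^\nu\chi)$ there.

For real $w$ and $R>|w|$, the matrix $L_R$ is anti-Hermitian. Thus $\Psi\Psi^\dagger$ is independent of $R$. Write it as $N(h_0,b)N(h_0,b)^\dagger$, with $h_0(w)$ real and $b(w)$ complex. These functions vanish near $w=0$, and the substitution $R=|w|-t^2$ shows that they are smooth. Since $L_R$ is real for $R<|w|$, the function $b$ is real for $w>0$, and $e^{i\pi\nu}b$ is real for $w<0$. Hence $\zeta^\nu b$ is real on the diameter of $\mathbb D_+$. Moreover $\tilde\Phi$ is the factor belonging to $N(h_0,\zeta^\nu b)$, extended to the lower semicircle by conjugation.

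For $R\ge R_2$ we have $\Psi=G(w)\zeta^{\nu\tau_3/2}$, where $G=\zeta^{\nu\tau_3/2}\tilde\Phi\,\zeta^{-\nu\tau_3/2}$ is evaluated at $R_2$. So for large real $w$,
$$e^{-h_0}=|G_{11}|^2+|G_{12}|^2,\qquad b=\frac{G_{21}}{G_{11}}+e^{h_0}\frac{\overline{G_{12}}}{G_{11}} .$$
The functions $G_{11}-1$ and $w^\nu G_{12}$ are holomorphic and zero at infinity. The function $w^{-\nu}G_{21}$ is holomorphic and real there. Therefore $h_0\in S^{-1}$, and $b-b_0\in S^{-1}$ for a finite sum
$$b_0=\sum_{j\ge0}a_j(w-i)^{\nu-j},\qquad a_0\in\mathbb R .$$

Define $\rho=2\,\mathrm{Re}\,(b-b_0)_+$. Then $\zeta^\nu(b-\rho_+)-a_0(R/2)^\nu$ is holomorphic in $\mathbb D_+$ and is $O(|\zeta|^\eta)$ at zero. By Cauchy's theorem we may replace $\zeta^\nu\rho_+$ in (3.6) by $\zeta^\nu b-a_0(R/2)^\nu$. The diameter then contributes nothing, so this function differs from $r$ only by positive powers of $\zeta$.

The term $a_0(R/2)^\nu$ shifts $\chi$ by a constant and leaves $U$ unchanged. By the replacement rule, the wave (3.5) has the prescribed $h$ and, up to that constant, the prescribed $\chi$. It also has $\hat U=N(h_0,b)^{-1}\Psi$. Hence it has the prescribed $L_R$, and so the prescribed time derivatives.

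Uniqueness follows from the usual energy estimate for the difference of two waves in a backward light cone, with weight $R$ for $h$ and $R^{1+2\nu}$ for $\chi$. QED

## 4 Observables and Scattering Map

### 4.1 Nonlinear Abel Transformation

For a real pair $f=(f_1,f_2)\in S^{-\varepsilon}$ put $\mathbf f=(f_2\tau_1-f_1\tau_3)/\sqrt2$. Solve
$$\partial_vZ(v;w)=Z(v;w)\,\frac{\mathbf f'(v)}{\sqrt{w-v}},\qquad Z(-\infty;w)=1,\tag{4.1}$$
and set $W(w)=Z(w;w)$. Define $\mathcal Af=(a,b)$ by
$$WW^T=N(a,b)N(a,b)^T .\tag{4.2}$$
This definition does not involve $\nu$. For $f_2=0$ it reduces to the ordinary Abel transformation,
$$a(w)=\sqrt2\int_{-\infty}^w\frac{f_1'(v)\,dv}{\sqrt{w-v}},\qquad b=0 .$$

**Lemma 1.** The map $\mathcal A$ sends $S^{-\varepsilon}$ injectively into $S^{-\eta}$, and it sends straight lines to smooth curves.

The proof is in Appendix B.

### 4.2 Radiation Fields

Put $q=(h,e^{-\psi}\chi)$ and, for a variation, $\xi=(\delta h,e^{-\psi}\delta\chi)$. The radiation fields are
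$$f^{\rm in}(v)=\lim_{u\to-\infty}\sqrt R\,q,\qquad f^{\rm out}(u)=\lim_{v\to+\infty}\sqrt R\,q .$$
Let $M_0=N(h_0,\rho)N(h_0,\rho)^T$. Let $\Phi_\infty(v;\kappa)$ be the factor of $M_0(v+\kappa^2)$, $\kappa\in i\mathbb R$, that is holomorphic for $\mathrm{Re}\,\kappa>0$ and equals $1$ at infinity. Denote its Taylor coefficients at $\kappa=0$ by $c_j(v)$.

**Lemma 2.** The following hold in $\mathcal P_\nu$. The bounds are uniform on bounded sets of data and variations.

(a) For $T\le0$,
$$|q|+|\xi|\lesssim\langle u\rangle^{-\frac12}\langle v\rangle^{-\varepsilon},\quad |p_v|+|\delta p_v|\lesssim\langle u\rangle^{-\frac12}\langle v\rangle^{-1-\varepsilon},\quad |p_u|+|\delta p_u|\lesssim\langle u\rangle^{-\frac32}\langle v\rangle^{-\varepsilon}.$$

(b) The $j$-th Taylor coefficients of $\Phi_\infty-1$ and of $\delta\Phi_\infty$ are $O(\langle v\rangle^{-\eta-j/2})$. As $u\to-\infty$,
$$\sqrt{2R}\,P_v\to\Pi:=-\tfrac12c_0^{-1}c_1$$
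locally uniformly in $v$, together with its variation.

The proof is in Appendix A.

**Theorem 3.** Every wave in $\mathcal P_\nu$ has an incoming field $f^{\rm in}\in S^{-\varepsilon}$, and
$$\mathcal Af^{\rm in}=(h_0,\rho).\tag{4.3}$$
The map from $\mathcal P_\nu$ to real pairs in $S^{-\varepsilon}$ is a bijection, and so is its differential. Moreover $\sqrt R\,p_v\to(f^{\rm in})'$ and $\sqrt R\,\xi\to\delta f^{\rm in}$.

*Proof.* By Lemma 2(a), $\partial_v(\sqrt R\,q)=\sqrt R\,p_v+O(R^{-1/2})$. By part (b), this converges locally uniformly. Since $\sqrt R\,q=O(\langle v\rangle^{-\varepsilon})$ uniformly, $\sqrt R\,q$ itself converges. Its limit $f$ is $O(\langle v\rangle^{-\varepsilon})$ and satisfies $\mathbf f'=\Pi$. The same argument gives $\sqrt R\,\xi\to\delta f$.

The vector field $D=\partial_v-\frac1{2\kappa}\partial_\kappa$ is real on the imaginary axis and annihilates $M_0(v+\kappa^2)$. Hence $\Phi_\infty^{-1}D\Phi_\infty-\Pi/\kappa$ is anti-Hermitian there. It is also holomorphic in the right half-plane, continuous on its closure, and zero at infinity. So it vanishes:
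$$D\Phi_\infty=\Phi_\infty\Pi/\kappa .\tag{4.4}$$
In Taylor coefficients this reads
$$c_j'=c_{j+1}\Pi+\tfrac{j+2}2\,c_{j+2}.$$
By Lemma 2(b) and induction, each $v$-derivative gains a factor $\langle v\rangle^{-1}$. Thus $\Pi,\delta\Pi\in S^{-1-\varepsilon}$ and $f,\delta f\in S^{-\varepsilon}$.

With $\kappa=\sqrt{w-v}$, equation (4.4) becomes (4.1). As $v\to-\infty$ the symbol tends to $1$ in $\mathbb C\oplus H^1$, so $\Phi_\infty\to1$ uniformly. Hence $\Phi_\infty=Z$. Setting $\kappa=0$ gives $WW^T=M_0$, which is (4.3).

The pair $(h_0,\rho)$ is arbitrary, so $\mathcal A$ is onto. It is injective by Lemma 1. With Theorem 1 this proves the bijection.

Finally, $\Pi(v)$ depends smoothly on $(h_0,\rho)$, and its variation is dominated by $\langle v\rangle^{-1-\varepsilon}$. Using this and Lemma 1, we may differentiate $\mathcal A\mathcal A^{-1}=1$ and $\mathcal A^{-1}\mathcal A=1$ along straight lines. The two differentials are therefore mutually inverse. QED

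### 4.3 Scattering Map

Define $(\Theta f)(x)=f(-x)$ and
$$H_\nu(a,b)=\big(a,\;e^{i\pi\nu\,\mathrm{sgn}\,k}\,b\big).$$

**Theorem 4.** The outgoing field also maps $\mathcal P_\nu$ bijectively onto the real pairs in $S^{-\varepsilon}$, and $f^{\rm out}=S_\nu f^{\rm in}$ with
$$S_\nu=\Theta\,\mathcal A^{-1}\,\Theta\,H_\nu\,\mathcal A .\tag{4.5}$$
In particular, $S_\nu=S_{\nu'}$ if and only if $\nu-\nu'\in2\mathbb Z$.

*Proof.* Reversing $T$ in $(h,\chi)$ gives a wave with axis values $\Theta h_0$ and $\Theta\chi_0$. We have
$$\Theta\,(ik)^\nu=(ik)^\nu\,\Theta\,e^{i\pi\nu\,\mathrm{sgn}\,k}.$$
By (F1), the reversed wave therefore lies in $\mathcal P_\nu$, with data $\Theta H_\nu(h_0,\rho)$. Its incoming field is $\Theta f^{\rm out}$. Theorem 3 gives $\mathcal A\Theta f^{\rm out}=\Theta H_\nu\mathcal Af^{\rm in}$, which is (4.5). All factors in (4.5) are bijections, and only $H_\nu$ depends on $\nu$. QED

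Since $\sigma=\nu/(2\nu+4)$, the sources with the same scattering map as the empty axis are exactly
$$\sigma=\frac m{2m+2},\qquad m=0,1,2,\dots$$
Their static fields differ, but the relation between the wave forms in Einstein–Rosen null coordinates is the same at every amplitude.

## 5 Algebra of the Observables

### 5.1 Gauge Invariance

The coordinate $R$ is the area density of the symmetry orbits. The coordinate $T$ is fixed up to a translation, which is an asymptotic symmetry [5]. In the parametrized canonical theory, the constraints move the embedding of a hypersurface through a fixed wave [2, 21]. The radiation fields depend only on the wave, so they are Dirac observables. By Theorems 3 and 4, each of $f^{\rm in}$ and $f^{\rm out}$ is a complete set without relations.

### 5.2 Symplectic Form and Energy

The reduced momenta are $\pi_\psi=R\psi_T$ and $\pi_\chi=Re^{-2\psi}\chi_T$, and the symplectic form is
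$$\Omega=\int_0^\infty(\delta\pi_\psi\wedge\delta\psi+\delta\pi_\chi\wedge\delta\chi)\,dR=\int_0^\infty\big(\delta p_T\wedge\xi-\beta_T\,\xi_1\wedge\xi_2\big)R\,dR .\tag{5.1}$$
Products of two-component quantities are summed over the components.

The metric pair $(\omega,\pi_\omega)$, with $\pi_\omega=\chi_R$, gives the same form. Indeed $\omega_R=\pi_\chi$, so the two densities differ by $\partial_R(\delta\chi\wedge\delta\omega)$. The boundary term vanishes on the axis and is $O(R^{-2\varepsilon})$ at infinity by Lemma 2.

**Theorem 5.** On $\mathcal P_\nu$ the form $\Omega$ and the energy are finite and conserved. For both $f=f^{\rm in}$ and $f=f^{\rm out}$,
$$\Omega=\int_{\mathbb R}\delta f'\wedge\delta f\,dx,\qquad \mathcal E=\int_{\mathbb R}|f'|^2\,dx .\tag{5.2}$$
Hence $S_\nu$ is an energy preserving canonical transformation.

*Proof.* The field equations give local conservation laws for both densities. The symplectic flux is the integrand of (5.1) with the index $T$ replaced by $R$. The energy flux is $R\,p_T\cdot p_R$.

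For $T\le0$ we have $R\le\langle u\rangle$ and $\langle v\rangle\le\langle u\rangle$. By Lemma 2(a), the densities and fluxes are therefore $O(\langle v\rangle^{-1-2\varepsilon})$, and the fluxes vanish on the axis. So both integrals are finite and constant for $T\le0$.

Use $v$ as the integration variable and let $T\to-\infty$. The terms containing $p_u$ or $\delta p_u$, and the cubic term in (5.1), tend to zero pointwise. By Lemma 2(b) and Theorem 3, the remaining terms tend to the integrands of (5.2). Dominated convergence proves (5.2) for $f^{\rm in}$.

Time reversal preserves $\mathcal E$ and changes the sign of both expressions for $\Omega$. It gives the statement for $T\ge0$ and for $f^{\rm out}$. QED

### 5.3 Poisson Brackets

For $k>0$ and $j=1,2$ define
$$A_j^{\rm in/out}(k)=e^{\pm i\pi/4}\sqrt{\frac k{2\pi}}\int f_j^{\rm in/out}(x)\,e^{-ikx}\,dx .$$
By Plancherel's theorem, (5.2) becomes
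$$\Omega=2i\sum_j\int_0^\infty\delta A_j\wedge\delta A_j^*\,dk,\qquad \mathcal E=2\sum_j\int_0^\infty k\,|A_j|^2\,dk .$$
The Hamiltonian vector fields of the modes, smeared with functions in $C_c^\infty(0,\infty)$, shift $f$ by Schwartz functions. They are tangent to $\mathcal P_\nu$ by Theorem 3. Hence, for either set of modes,
$$\{A_i(k),A_j^*(k')\}=\tfrac i2\,\delta_{ij}\,\delta(k-k'),\qquad \{A_i(k),A_j(k')\}=0 .\tag{5.3}$$

For $\nu=0$ and $\chi=0$, the mode $A_1$ is the observable $A(k)$ of [4]. The algebra and the energy formula found there thus hold unchanged for nonlinear waves around a line mass. At first order in the amplitude, (4.5) reduces to $A_1^{\rm out}=A_1^{\rm in}$ and $A_2^{\rm out}=e^{i\pi\nu}A_2^{\rm in}$.

## 6 Infrared Behaviour

Since $S_\nu$ preserves $\|f'\|_{L^2}$, one might expect it to extend continuously to all fields of finite energy. This fails for a generic mass. The mechanism is an infrared form of gravitational Faraday rotation [22]: long waves of arbitrarily small energy can have a finite cumulative effect.

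**Theorem 6.** Let $\nu\notin\mathbb Z$, and let $f=(f_1,0)$ with $0\ne f_1\in C_c^\infty$. There are $f^{(n)}\in C_c^\infty$ such that $\|(f^{(n)}-f)'\|_{L^2}\to0$, while $\|(S_\nu f^{(n)}-S_\nu f)'\|_{L^2}$ does not tend to zero.

*Proof.* Regard $\mathcal Af=(a,b)$ as a curve in the hyperbolic plane with metric $da^2+e^{-2a}db^2$. The distance $d(w,w')$ between two of its points satisfies
$$2\cosh d=\|W(w)^{-1}W(w')\|_{HS}^2 .$$
Appendix B shows that if $g^{(n)},g\in S^{-\varepsilon}$ and $(g^{(n)}-g)'\to0$ in $L^2$, then these distances converge for almost all $(w,w')$ along a subsequence. By (4.5), it suffices to violate this conclusion for the curves $H_\nu\mathcal Af^{(n)}$.

Translate $f$ so that its support lies in $v>0$. Then $H_\nu\mathcal Af=(a,0)$, where $a\not\equiv0$ and $a=0$ for $w\le0$.

Choose $s\in C_c^\infty(-2,-1)$ such that
$$\alpha(w)=\frac1{\sqrt2}\int_{-\infty}^w\frac{s'(v)\,dv}{\sqrt{w-v}}$$
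satisfies $\alpha(0)\neq0$. Put
$$s_n(v)=\frac1n\sum_{j=n+1}^{2n}2^js(4^{-j}v),\qquad \alpha_n(w)=\frac1n\sum_{j=n+1}^{2n}\alpha(4^{-j}w),\qquad f^{(n)}=(f_1,s_n).$$
Then $\|s_n'\|_{L^2}^2=\|s'\|_{L^2}^2/n$. The functions $\alpha_n$ are uniformly bounded, satisfy $\alpha_n(0)=\alpha(0)$, and have derivatives tending uniformly to zero.

The support of $s_n$ precedes that of $f_1$, so $W=e^{\alpha_n\tau_1}e^{-a\tau_3/2}$. For $w\le0$, the first component of $\mathcal Af^{(n)}$ is $-\ln\cosh2\alpha_n$. For all $w$, the second component is
$$\frac{\cosh\alpha_n\sinh\alpha_n\,(1+e^{2a})}{\cosh^2\alpha_n+e^{2a}\sinh^2\alpha_n}=\tanh2\alpha_n+b_n .$$
Here $|b_n|\lesssim|a|$, so $b_n$ converges in $L^2$ to a function $b$ supported in $w\ge0$. The fraction is strictly monotone in $a$ when $\alpha_n\ne0$, so $b\not\equiv0$.

Write $e^{i\pi\nu\,\mathrm{sgn}\,k}=\cos\pi\nu+\sin\pi\nu\;\mathcal H$, where $\mathcal H=i\,\mathrm{sgn}\,k$ is the Hilbert transformation. The inequality $\|(\mathcal Hy)'\|_\infty^2\lesssim\|y\|_\infty\|y''\|_\infty$ shows that the transform of $\tanh2\alpha_n$ is locally a constant plus $o(1)$. Adding a constant to the second coordinate is an isometry. So for $w,w'<0$ the distances along $H_\nu\mathcal Af^{(n)}$ converge to those along the curve
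$$\big(-\ln\cosh2\alpha(0),\ \sin\pi\nu\;\mathcal Hb(w)\big).$$
On $w<0$ the function $\mathcal Hb$ is a multiple of the Cauchy transform of $b$. It is analytic, not identically zero, and tends to zero at $-\infty$. The limiting distance is therefore positive for almost all such pairs. Along $H_\nu\mathcal Af$ the same distance is zero. QED

## 7 Conclusion

For every Levi-Civita source with $0\le\sigma<\frac12$, the two-polarization waves are obtained by a matrix factorization. Their radiation fields are complete Dirac observables with the canonical algebra (5.3). The exact scattering map (4.5) depends on the mass only through the phase $e^{i\pi\nu}$. For non-integer $\nu$ it has no continuous extension to the energy space.

By (5.3), the modes $\sqrt2A_j$ and $\sqrt2A_j^*$ can be represented as creation and annihilation operators on a Fock space with two polarizations. We do not claim that the nonlinear map $S_\nu$ has a unitary counterpart there. The results also concern cylindrical waves only; Gleiser [13] finds unstable linear modes when that symmetry is broken.

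## Appendix A: Estimates for the Factorization

We prove Lemma 2, assuming $T\le0$ throughout.

### A.1 The Region near the Axis

The proof of Theorem 1 shows that, on compact sets including the axis, $(h,\chi)\in C^1$ depends smoothly on the axis values in a local $C^m$ norm. This gives (a) on bounded regions.

Now let $R\le|T|/2$ and $\ell=|T|\ge2$. The rescaled fields $(h,\ell^\nu\chi)(\ell\,\cdot,\ell\,\cdot)$ form a wave. By (F1), its axis values and their variations are $O(\ell^{-\eta})$ in every $C^m[-2,-\frac14]$. Hence $q,\xi=O(\ell^{-\eta})$ and $p,\delta p=O(\ell^{-1-\eta})$, which is (a) in this region.

From now on $R\ge\max(1,|T|/2)$, so that $\langle u\rangle\asymp R$.

### A.2 A Convenient Symbol

Choose a smooth function $\gamma$ on $[0,\pi]$, equal to $1$ on $[0,\frac{2\pi}3]$ and to $e^{-2\pi i\nu}$ on $[\frac{5\pi}6,\pi]$. For $\nu=0$ take $\gamma\equiv1$. On $\partial\mathbb D_+$ put
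$$F=\zeta^\nu\big(\rho_+(w)+\gamma(\arg\zeta)\,\rho_-(w)\big).$$
This function is real on the diameter, and it extends smoothly to the whole circle by conjugation. Let $F_n$ be its coefficient of $\zeta^{-n}$. Since $\rho_-$ is holomorphic in $\mathbb D_+$, formula (3.6) and Stokes' theorem give
$$r_n-F_n=\frac1\pi\,\mathrm{Im}\int_0^\pi\!\!\int_0^\infty\gamma'(\alpha)\,\rho_-\big(T+R\cos(\alpha+is)\big)\,e^{(n+\nu)(i\alpha-s)}\,ds\,d\alpha .$$
On the support of $\gamma'$, the argument of $\rho_-$ has modulus at least $\frac12R\cosh s$. So this factor and all its $\alpha$-derivatives are $O(R^{-\eta})$. Integration by parts in $\alpha$ gives $r_n-F_n=O(R^{-\eta}\langle n\rangle^{-j})$ for every $j$.

By the replacement rule we may use the symbol
$$\tilde r=F+\sum_{n\ge0}(r_n-F_n)\zeta^{-n},$$
whose second term is $O(R^{-\eta})$ in every $C^j$. From now on $N$, $M$ and $\Phi$ refer to $\tilde r$.

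Put $\zeta=e^{i\theta}$ and $\Lambda=(R/\langle v\rangle)^{1/2}\ge2^{-1/2}$. Note that $v-w=2R\sin^2\frac\theta2$. Each of $y=h_0(w)$, $y=\tilde r$, and their variations satisfies
$$\begin{aligned}|y|&\lesssim\langle w\rangle^{-\eta}&&\text{everywhere},\\ |\partial_\theta^jy|&\lesssim\Lambda^j\langle v\rangle^{-\eta}&&\text{for }|\theta|\le1/\Lambda,\\ |\partial_\theta^jy|&\lesssim R^{-\eta}&&\text{for }|\theta-\pi|\le\pi/3 .\end{aligned}\tag{A.1}$$
Substitute $x=v-w$ on $|\theta|\le\frac{2\pi}3$ and use $\frac12<\eta<1$. The remaining arc contributes $O(R^{-\eta})$, and we obtain
$$\int\langle w\rangle^{-\eta}d\theta\lesssim\Delta:=R^{-\frac12}\langle v\rangle^{-\varepsilon},\qquad \int_{1/(4\Lambda)\le|\theta|\le\pi}\langle w\rangle^{-\eta}\frac{d\theta}{|\theta|}\lesssim\langle v\rangle^{-\eta}.\tag{A.2}$$

### A.3 Decay

By (A.1) and the maximum principle, $\Phi^{\pm1}$ are uniformly bounded in the disc. We claim that
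$$\partial_\theta^j\Phi=O(\Lambda^j)\ \text{ for }|\theta|\le\frac1{2\Lambda},\qquad \partial_\theta^j\Phi=O(1)\ \text{ for }|\theta-\pi|\le\frac\pi6 .\tag{A.3}$$
For the first arc use the half-plane coordinate $\Lambda\tan\frac\theta2$, and for the second use $\cot\frac\theta2$. Cut off the two arguments of $N$ within the corresponding arc of (A.1), leaving them unchanged near the arc of (A.3). The resulting symbols are bounded in every $\mathbb C\oplus H^m$, have a common compact support of $M-1$, and so form a precompact set. By (F2), their factors $\Phi_1$ have bounded derivatives. The bounded matrix $\Phi_1^{-1}\Phi$ is unitary where the two symbols agree, so it continues across that interval by reflection. Cauchy's estimate gives (A.3).

Now apply (1.1). Since $|Y|\lesssim\langle w\rangle^{-\eta}$, we get
$$X(0)=-\tfrac12\xi_1\tau_3+\xi_2E=O(\Delta).$$
To estimate $X$ at $\theta=0$ or $\theta=\pi$, split $Y$ smoothly into a part supported in the corresponding arc of (A.3) and a part vanishing on the inner half of that arc. The first part is controlled by (A.1) and (A.3), and the second by (A.2). This gives
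$$\partial_\theta^jX\big|_{\theta=0}=O(\Lambda^j\langle v\rangle^{-\eta}),\qquad \partial_\theta^jX\big|_{\theta=\pi}=O(\Delta).\tag{A.4}$$
The same bounds hold for $\delta\Phi=\Phi X$ and for $\delta U=UX-N^{-1}\delta N\,U$. By (3.4),
$$\delta P_v=O(\Lambda\langle v\rangle^{-\eta}/R),\qquad \delta P_u=O(\Delta/R).$$
These are the bounds of (a) for the variations. Integrating them along the path of data $(sh_0,s\rho)$, $0\le s\le1$, gives the bounds for $q$ and $p$. It also shows that $\Phi-1$ satisfies (A.4).

### A.4 The Limit at Null Infinity

Put $\kappa=\sqrt{2R}/\lambda$. On the circle, $\kappa=-it$ with $t=\sqrt{2R}\tan\frac\theta2$, and
$$w=v-\frac{t^2}{1+t^2/2R}.$$
Let $u\to-\infty$ with $v$ bounded. Then $M(t)\to M_0(v-t^2)$ locally, with all derivatives, and $M(\infty)\to1$.

All $t$-derivatives of $M(t)-M(\infty)$, including the zeroth, are uniformly $O(\langle t\rangle^{-1})$. Indeed, they are $O(\langle t\rangle^{-2\eta})$ for $|\theta|\le\frac{2\pi}3$, and by (A.1) they are $O(R^{1/2-\eta}/|t|)$ elsewhere. By dominated convergence, $M$ converges in every $\mathbb C\oplus H^m$, and so does $\delta M$. By (F2), the factors normalized at $\kappa=\infty$ converge to $\Phi_\infty$, together with their variations.

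Our $\Phi$ is normalized at $\kappa=\sqrt{2R}$, which tends to infinity. The two normalizations therefore differ by a constant rotation that tends to $1$, with variation tending to $0$.

In the limit $N$ is even in $t$, so (3.4) yields
$$\sqrt{2R}\,P_v=-\tfrac12U^{-1}\partial_\kappa U\big|_{\kappa=0}+O(R^{-1/2})\longrightarrow-\tfrac12c_0^{-1}c_1,$$
and likewise for the variation. The bounds on the Taylor coefficients follow from (A.4), because $R^{-j/2}\Lambda^j=\langle v\rangle^{-j/2}$. QED

## Appendix B: Properties of the Abel Transformation

### B.1 Proof of Lemma 1

Let $\ell$ be large. For $w$ near $\ell$, split (4.1) at $v_*=\ell/2$. For $w$ near $-\ell$, split it at $v_*=-2\ell$.

The matrix $Z(v_*;w)$ is holomorphic for $|w\mp\ell|\le\ell/4$. After an integration by parts, the first-order term of its Dyson series is $O(\ell^{-\eta})$. Since $f'\in L^1$, the higher terms sum to $O(\ell^{-1})$. By Cauchy's estimate, $\partial_w^j(Z-1)=O(\ell^{-\eta-j})$.

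On $[v_*,w]$ substitute $v=w-(w-v_*)t^2$. The coefficient of the equation becomes $-2\sqrt{w-v_*}\,\mathbf f'(v)$, whose $j$-th $w$-derivative is also $O(\ell^{-\eta-j})$. The same splitting proves smoothness for bounded $w$. Hence $W-1\in S^{-\eta}$, and so $\mathcal Af\in S^{-\eta}$.

These bounds also hold for complex $f$. So $W$ is holomorphic along complex lines, which gives the smoothness statement.

For injectivity, fix $v$ and regard $Z(v;w)$ as a function of $\kappa=\sqrt{w-v}$. It is bounded and holomorphic for $\mathrm{Re}\,\kappa>0$, has determinant one, and tends to $1$ at infinity. For real $w<v$, the coefficient in (4.1) is anti-Hermitian between $w$ and $v$. Thus $ZZ^\dagger=W(w)W(w)^T$ on the boundary. By uniqueness of factors, $\mathcal Af$ determines $Z$. It therefore determines $f'$ by (4.1), and hence $f$. QED

### B.2 Convergence of Distances

Let $(g^{(n)}-g)'\to0$ in $L^2$, and put $K_n(v)=Z_n(v;w)^{-1}Z_n(v;w')$. For large negative $v$,
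$$K_n'=(w-v)^{-1/2}\,[K_n-1,\mathbf g^{(n)\prime}]+O(|v|^{-3/2})\,K_n\,\mathbf g^{(n)\prime},\qquad K_n(-\infty)=1 .$$
The Gronwall and Cauchy–Schwarz inequalities give, uniformly in $n$,
$$|K_n(v_0)-1|\lesssim\int_{-\infty}^{v_0}|g^{(n)\prime}|\,|v|^{-3/2}\,e^{C\sqrt{\ln(v/v_0)}}\,dv\lesssim|v_0|^{-1}.$$

Let $B_n(w)$ be the transport matrix of (4.1) from $v_0$ to $w$. Then
$$W_n(w)^{-1}W_n(w')=B_n(w)^{-1}K_n(v_0)B_n(w').$$
By Young's inequality there is a subsequence along which
$$\int_{v_0}^w|(g^{(n)}-g)'|\,(w-v)^{-1/2}\,dv\to0$$
for almost every $w$ and every $v_0<w$. For such $w$, $B_n(w)$ converges to the transport matrix of $g$, which is bounded uniformly in $v_0$. Letting first $n\to\infty$ and then $v_0\to-\infty$ gives $W_n(w)^{-1}W_n(w')\to W(w)^{-1}W(w')$. QED
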